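\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{{\mathbf B}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of a Theorem of Gessel and Xin]
{A Short Proof of the Gessel--Xin Interpretation\\
of the Numbers $6\,(2n)!\,/n!\,(n+2)!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gessel and Xin showed that there are $6\,(2n)!/n!\,(n+2)!$ ordered pairs of
Dyck paths of total length $2n>0$ whose heights differ by at most $1$. We
reduce this count to a difference of two sums whose terms cancel, except for
those in which one of the paths is empty. The cancellation uses only the
factorization of a Dyck path at its first return to the axis.
\end{abstract}
\maketitle

\section{Introduction}

The Catalan numbers $C_n=(2n)!/n!\,(n+1)!$ are the case $m=1$ of the
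\emph{super Catalan numbers}
\[T(m,n)=\frac12\,\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!},\]
which go back to Catalan \cite{catalan} and were studied by Gessel
\cite{gessel}. The next case, $m=2$, gives the sequence
$2,3,6,14,36,99,\dots$ for $n\ge1$. Since $(n+2)C_{n+1}=(4n+2)C_n$, we have
\begin{equation}\label{e-T}
T(2,n)=\frac{6}{n+2}\,C_n=4C_n-C_{n+1}.
\end{equation}

Gessel and Xin \cite{gx} interpreted $T(2,n)$ in terms of pairs of Dyck paths
of nearly equal height (Theorem \ref{t-main} below). Using \eqref{e-T} and
inclusion-exclusion, they reduced the problem to counting pairs that satisfy
a one-sided inequality on the heights, and they counted these in two ways. The
first is a bijection in two stages, which joins the paths, flips two steps, and
shifts parts of the result; it is inverted by locating a rightmost highest
point and a rightmost point at level $1$. The second uses a closed form for the
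generating function of paths of bounded height, followed by partial fractions
and a cancellation of Lambert series.

In this paper we keep their inclusion-exclusion step, but we obtain the
one-sided count, where the difficulty lies, by grouping a maximum of three
numbers in two ways. We need no generating functions, and we never locate a
highest point or flip a step. The one tool is the first-return factorization,
which is already needed to count all pairs of Dyck paths. The whole proof is in
Section \ref{s-main}. Section \ref{s-alg} restates the idea algebraically, and
shows that the series summed by Gessel and Xin telescopes term by term.

Another proof of the theorem was given by Allen and Gheorghiciuc \cite{ag}, who
start from a signed interpretation of $T(m,n)$ and apply two injections and a
bijection. Gheorghiciuc and Orelowitz \cite{go} used these maps to treat
$T(3,n)$ and $T(4,n)$. The one-sided count also appears in work of Blecher and
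Knopfmacher \cite{bk}, as the number of Dyck paths that reach their height
before their first return. The regrouping that we use is the classical rotation
at the root of a binary tree; we have not seen it applied to this problem
before.

\section{The Main Theorem}\label{s-main}

A \emph{Dyck path} of \emph{semilength} $n$ is a sequence of $n$ steps
$U=(1,1)$ and $n$ steps $D=(1,-1)$ which, started at the origin, stays on or
above the horizontal axis. Its \emph{height} $h$ is the largest ordinate of its
points. The empty path $\eps$ has height $0$, and every other Dyck path has
height at least $1$. We write $\D_n$ for the set of Dyck paths of semilength
$n$, so that $|\D_n|=C_n$ \cite[Exercise 6.19]{EC2}, and $\B_n$ for the set of
ordered pairs of Dyck paths whose semilengths add up to $n$.

Cutting a nonempty Dyck path at its first return to the axis writes it in
exactly one way as $UXDY$, with $X$ and $Y$ arbitrary Dyck paths. It follows
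that $|\B_n|=C_{n+1}$. Since $X$ is raised one unit in this factorization and
$Y$ is not,
\begin{equation}\label{e-h}
h(UXDY)=\max\{h(X)+1,\ h(Y)\}.
\end{equation}

The following lemma is equivalent to \cite[Lemma 2.1]{gx}; it is the proof
that is different.

\begin{lem}\label{l-main}
If $n\ge1$, then exactly $2C_n$ pairs $(P,Q)\in\B_n$ satisfy $h(Q)\le h(P)+1$.
\end{lem}

\begin{proof}
Put
\[f(P,Q)=\max\{h(P)+1,\ h(Q)\},\qquad g(P,Q)=\max\{h(P)+2,\ h(Q)\}.\]
Then $g-f$ is $1$ if $h(Q)\le h(P)+1$ and $0$ otherwise, so the number we want
is $\sum_{\B_n}g-\sum_{\B_n}f$. For any Dyck paths $X,Y,Z$ of total semilength
$n-1$, equation \eqref{e-h} gives
\begin{equation}\label{e-key}
g(X,\,UYDZ)=\max\{h(X)+2,\ h(Y)+1,\ h(Z)\}=f(UXDY,\,Z).
\end{equation}
As $(X,Y,Z)$ varies, the left side runs once through the terms $g(P,Q)$ with
$Q\ne\eps$, and the right side runs once through the terms $f(P,Q)$ with
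$P\ne\eps$. These terms cancel. Since $h(R)\ge1$ for $R\in\D_n$, what remains is
\[\sum_{R\in\D_n}\bigl(g(R,\eps)-f(\eps,R)\bigr)
=\sum_{R\in\D_n}\bigl(h(R)+2-h(R)\bigr)=2C_n.\qedhere\]
\end{proof}

\begin{thm}[Gessel and Xin]\label{t-main}
If $n\ge1$, then exactly $T(2,n)=6\,(2n)!/n!\,(n+2)!$ pairs $(P,Q)\in\B_n$
satisfy $|h(P)-h(Q)|\le1$.
\end{thm}

\begin{proof}
By Lemma \ref{l-main} and symmetry, each of the inequalities $h(Q)\le h(P)+1$
and $h(P)\le h(Q)+1$ holds for $2C_n$ pairs. Every one of the $C_{n+1}$ pairs in
$\B_n$ satisfies at least one of them. Hence both hold for $4C_n-C_{n+1}$ pairs,
and this is $T(2,n)$ by \eqref{e-T}.
\end{proof}

\section{An Algebraic Form of the Proof}\label{s-alg}

Although the proof is now complete, it is instructive to see what
\eqref{e-key} says about generating functions. Give a path of semilength $n$
the weight $x^n$, and let $G_k$ be the total weight of the Dyck paths of height
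at most $k$, with $G_{-1}=0$. From \eqref{e-h} we get the classical recurrence
$G_k-1=xG_{k-1}G_k$ for $k\ge0$ (see de Bruijn, Knuth, and Rice \cite{bkr}).
There is no need to solve it. Grouping a product of three factors in two ways,
as in \eqref{e-key}, we find that
\[G_{k-1}(G_{k+1}-1)=xG_{k-1}G_kG_{k+1}=(G_k-1)G_{k+1},\]
that is,
\begin{equation}\label{e-tel}
(G_k-G_{k-1})\,G_{k+1}=G_{k+1}-G_{k-1}.
\end{equation}
An identity equivalent to \eqref{e-tel} was obtained in \cite[Section 2]{go}
from a bijection of \cite{ag}.

The sum of the right side of \eqref{e-tel} over $0\le k\le K$ is
$G_K+G_{K+1}-1$. The coefficient of $x^n$ in $G_K$ is $C_n$ as soon as
$K\ge n$, so
\[\sum_{k=0}^\infty (G_k-G_{k-1})\,G_{k+1}=1+2\sum_{n=1}^\infty C_nx^n.\]
This is \cite[Theorem 3.2]{gx}. The $k$th term on the left counts the pairs
$(P,Q)$ with $h(P)=k$ and $h(Q)\le k+1$, so we have recovered Lemma
\ref{l-main}.

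\end{document}
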